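\documentclass[leqno,11pt]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\CC{{\mathbb C}}\def\EE{{\mathbb E}}\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}\def\RR{{\mathbb R}}\def\ZZ{{\mathbb Z}}
\def\C{{\mathcal C}}\def\D{{\mathcal D}}\def\E{{\mathcal E}}
\def\O{{\mathcal O}}\def\V{{\mathcal V}}
\def\p{\partial}\def\ii{{\mathrm i}}\def\one{{\mathbf 1}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\FEC}{FEC}
\DeclareMathOperator{\Conf}{Conf}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hur}{Hur}\DeclareMathOperator{\slope}{slope}

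\begin{document}
\title[Exceptional collections and the Lyashko--Looijenga map]{Full exceptional collections and the Lyashko--Looijenga map for arbitrary orbifold projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an orbifold projective line of positive Euler characteristic, Otani--Shiraishi--Takahashi showed that the number of full exceptional collections modulo spherical twists is the degree of the Lyashko--Looijenga map. We determine what happens for arbitrary weights and any number of orbifold points. On the maximal analytic continuation of quantum cohomology, a very general fibre of the map is always in bijection with the full exceptional collections modulo shifts and a cyclic group of twists.

This holds for every fibre outside the discriminant if and only if the Euler characteristic is non-negative. In the negative case it fails for a dense set of fibres: the degree is infinite, yet there are at most $\exp(C/\rho)$ holomorphic sections over a ball of radius $\rho$. The reason is an a priori estimate valid for all semisimple Frobenius manifolds.
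\end{abstract}
\maketitle

\section{Introduction}

Looijenga \cite{L} and Deligne \cite{De} proved that the distinguished bases of a simple singularity, taken up to signs, are counted by the degree of the Lyashko--Looijenga map $LL$. The same number counts the complete exceptional sequences of a Dynkin quiver \cite{ONSFR}. Otani--Shiraishi--Takahashi \cite{OST} found the analogue for extended Dynkin quivers. Let $\PP^1_A$ be an orbifold projective line with weights $A=(a_1,\dots,a_r)$, and put
\[
\mu\coloneqq 2+\sum_{i=1}^r(a_i-1),\qquad \chi_A\coloneqq 2-\sum_{i=1}^r\Big(1-\frac1{a_i}\Big).
\]
Let $\EE_A$ be the set of full exceptional collections in $\D^b(\PP^1_A)$, modulo shifts of the members and the spherical twist $-\otimes\O(\vec c)$. Their theorem says that, if $\chi_A>0$, then
\begin{equation}\label{eq:OST}
|\EE_A|=\deg LL=\frac{\mu!}{\chi_A}\prod_{i=1}^r\frac{a_i^{a_i}}{a_i!},
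\end{equation}
where $LL$ is formed from the quantum cohomology of $\PP^1_A$. Its degree had been computed in \cite{DZ}, and the equality is obtained from a recursion solved type by type. They also expect that the stabilizer of an element of $\EE_A$ in the braid group is the fundamental group of the complement of the bifurcation set.

A version of \eqref{eq:OST} for root bases is given in \cite{O}. For $\chi_A=0$, Takahashi--Zhang \cite{TZ} obtained a finite count modulo a larger group of twists. It matches the degrees found by Hertling--Roucairol \cite{HR}, who proved a bijective statement for the simple elliptic singularities. These results leave out $\chi_A<0$, which is the case for all $A$ outside a short list.

In this paper we remove the hypothesis on $\chi_A$. Both sides of \eqref{eq:OST} are then infinite in general, so the equality has to be replaced by a comparison of spaces. Let $M_A$ be the maximal analytic continuation of the quantum cohomology of $\PP^1_A$. For $\chi_A>0$ it is the manifold $\CC^{\mu-1}\times\CC^*$ used in \cite{OST}. Let $\Conf$ be the space of $\mu$-element subsets of $\CC$, and let $M_A^\circ\coloneqq LL^{-1}(\Conf)$ be the complement of the bifurcation set. The action of the braid group on $\EE_A$ defines a covering $\C_A\to\Conf$ with fibre $\EE_A$.

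\begin{thm}[Theorem \ref{thm:embedding}]\label{thm:intro1}
For every $A$, vanishing cycles define an open embedding $M_A^\circ\to\C_A$ over $\Conf$. The complement $Z_A$ of its image is empty or an analytic hypersurface. In particular $LL^{-1}(u)\cong\EE_A$ for all $u\in\Conf$ outside a set of measure zero.
\end{thm}

The statement one would like is $Z_A=\emptyset$. It says that every fibre over $\Conf$ is complete, and it is equivalent to the expected description of the stabilizer. Our main result decides it for all $A$.

\begin{thm}[Theorem \ref{thm:main}, Corollary \ref{cor:pi1}]\label{thm:intro2}
\leavevmode
\begin{enumerate}
\item If $\chi_A\ge0$, then $M_A^\circ\cong\C_A$, and $\pi_1(M_A^\circ)$ is the stabilizer of an element of $\EE_A$.
\item If $\chi_A<0$, then $\EE_A$ is infinite, but $LL$ has at most $\exp(C/\rho)$ holomorphic sections over a small ball of radius $\rho$ about any $u\in\Conf$, where $C$ depends only on $A$ and $u$. The incomplete fibres are dense, and $\pi_1(M_A^\circ)$ maps onto the stabilizer with non-trivial kernel.
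\end{enumerate}
\end{thm}

Part (2) rests on an estimate of Landau type (Theorem \ref{thm:landau}), which holds for every semisimple Frobenius manifold. If the structure is regular on a ball of radius $\rho$ in canonical coordinates, then the logarithmic derivatives of the metric at the centre are $O(1/\rho)$. A sheet of $\C_A$ with a large Gram matrix must therefore meet $Z_A$. Along the way we obtain \eqref{eq:OST} without recursion or case distinction (Proposition \ref{prop:count}).

Several of the tools are known. The reconstruction of a semisimple Frobenius manifold from its monodromy is due to Dubrovin \cite{D1,D2} and relies on Malgrange's theorem \cite{Mal}. The rescaling argument in Section \ref{sec:landau} is that of Zalcman \cite{Z} and Brody \cite{B}. The input from Gromov--Witten theory comes from Rossi \cite{R} and Milanov--Tseng \cite{MT}, and generic semisimplicity was proved by Ke \cite{K}. The periods in Section \ref{sec:periods} follow Milanov--Shen--Tseng \cite{MST}, and are a Laplace transform of Iritani's integral structure \cite{I}. Proposition \ref{prop:base} is a form of the refined Dubrovin conjecture \cite{GGI,CDG,CM}; for $\chi_A>0$ see \cite{IT,MST}. We prove it because we know of no published source covering all $A$.

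We do not describe the fibres over the discriminant, and we do not claim that the bound $\exp(C/\rho)$ is optimal.

\bigskip
\noindent{\bf Notation.}
We write $\ii=\sqrt{-1}$. Weights equal to $1$ are omitted, so $r\ge0$ and $a_i\ge2$. The positions of the orbifold points are arbitrary and are suppressed.

\section{Preliminaries}

\subsection{Full exceptional collections}
An object $E$ of a $\CC$-linear triangulated category $\D$ is \emph{exceptional} if $\Hom^\bullet(E,E)=\CC$. A \emph{full exceptional collection} is a sequence $(E_1,\dots,E_\mu)$ of exceptional objects which generates $\D$ and satisfies $\Hom^\bullet(E_j,E_k)=0$ for $j>k$. Their isomorphism classes form the set $\FEC(\D)$, on which $\ZZ^\mu$ acts by shifts. The generator $b_k$ of the braid group $\Br_\mu$ acts by replacing $(E_k,E_{k+1})$ with $E_{k+1}$ followed by the right mutation of $E_k$ through $E_{k+1}$.

A \emph{distinguished system} for $u\in\Conf$ consists of disjoint simple paths $\gamma_1,\dots,\gamma_\mu$ joining the points of $u$ to $+\infty$. The paths are eventually horizontal and are numbered from top to bottom. Let $g_k$ be the counterclockwise loop determined by $\gamma_k$. Traversing $g_1,\dots,g_\mu$ in this order gives a large counterclockwise circle. The group $\Br_\mu$ acts simply transitively on the isotopy classes of distinguished systems, with $b_k$ replacing $(g_k,g_{k+1})$ by $(g_{k+1},g_{k+1}^{-1}g_kg_{k+1})$.

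A $\Br_\mu$-set $S$ thus defines a covering of $\Conf$. Its points over $u$ are the equivariant maps from the distinguished systems for $u$ to $S$. If $S$ is transitive, the covering is connected and its fundamental group is the stabilizer of a point of $S$.

\subsection{Lyashko--Looijenga map of a Frobenius manifold}
We use the following facts from \cite[Lecture 3]{D1}. Let $M$ be a Frobenius manifold of rank $\mu$ and dimension $d$, with metric $\eta$, product $\star$, flat unit $\one$ and Euler field $E$. Put $U\coloneqq E\star$ and $W\coloneqq\nabla E-(1-d/2)$. The \emph{grading operator} $W$ is flat and skew-symmetric, and
\begin{equation}\label{eq:flat}
W\one=\tfrac d2\one,\qquad \nabla_vU=(v\star)+[W,v\star].
\end{equation}
The map $LL\colon M\to\CC^\mu$ sends a point to the characteristic polynomial of $U$. We identify $\Conf$ with the set of monic polynomials with simple roots.

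Near a semisimple point, the eigenvalues $u_1,\dots,u_\mu$ of $U$ are local coordinates, and the vector fields $\p_k=\p/\p u_k$ are the primitive idempotents. In particular $LL$ is locally biholomorphic over $\Conf$. The functions $\eta_j\coloneqq\eta(\p_j,\p_j)$ vanish nowhere. Put $h_{jk}\coloneqq\frac12\p_k\log\eta_j$ for all $j,k$. The Darboux--Egoroff equations read
\begin{gather}
\eta_jh_{jk}=\eta_kh_{kj},\qquad \sum_kh_{jk}=0,\label{eq:egoroff}\\
\p_lh_{jk}=h_{jk}h_{kl}+h_{jl}h_{lk}-h_{jk}h_{jl}\qquad(j,k,l\text{ distinct}),\label{eq:darboux}
\end{gather}
and the matrix of $W$ in the basis $\p_1,\dots,\p_\mu$ is
\begin{equation}\label{eq:W}
W_{jk}=(u_j-u_k)h_{jk}.
\end{equation}

\section{Orbifold projective lines}

\subsection{Grothendieck group}
Our reference is \cite{GL}. The Picard group of $\PP^1_A$ is generated by $\vec c,\vec x_1,\dots,\vec x_r$ with the relations $a_i\vec x_i=\vec c$. We normalize $\deg\O(\vec c)=1$. The dualizing sheaf $\O(\vec\omega)$, where $\vec\omega=(r-2)\vec c-\sum\vec x_i$, has degree $-\chi_A$. Put $S_{i,j}\coloneqq\O((j+1)\vec x_i)/\O(j\vec x_i)$.

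The sheaves $S_{i,j}$ with $0\le j\le a_i-2$ generate $\langle\O,\O(\vec c)\rangle^\perp$. This category is the product of the derived categories of Dynkin quivers of types $A_{a_i-1}$. Order these sheaves in any way such that $j$ decreases for each fixed $i$. Then
\begin{equation}\label{eq:standard}
(\dots,S_{i,j},\dots,\O(n\vec c),\O((n+1)\vec c))
\end{equation}
is a full exceptional collection for every $n\in\ZZ$.

Let $K\cong\ZZ^\mu$ be the Grothendieck group, with Euler form $\langle-,-\rangle$, and let $\delta\coloneqq[\O(\vec c)]-[\O]$. We have $\langle\alpha,\delta\rangle=-\langle\delta,\alpha\rangle=\rk\alpha$ and $\alpha\otimes\O(\vec c)=\alpha+(\rk\alpha)\delta$. For $1\le j<a_i$, the action of the isotropy group at the $i$-th point gives a linear form $\ch_{ij}$ with
\[
\ch_{ij}\O\Big(n\vec c+\sum_lk_l\vec x_l\Big)=e^{-2\pi\ii jk_i/a_i}.
\]
The forms $\rk$, $\deg$ and $\ch_{ij}$ are coordinates on $K_\CC$. The symmetrized Euler form is
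\begin{equation}\label{eq:form}
(\alpha,\beta)\coloneqq\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle=\chi_A\rk\alpha\rk\beta+\sum_{i,j}\frac1{a_i}\ch_{ij}(\alpha)\ch_{i,a_i-j}(\beta).
\end{equation}
Indeed, on two line bundles both sides equal $2$ minus the number of points at which the isotropy characters differ. Hence the form is positive semidefinite on $K_\RR$ if $\chi_A\ge0$. For all $A$, it is positive definite on $(\ker\rk)/\ZZ\delta$, and the classes of rank zero in its radical are the multiples of $\delta$. The radical is spanned by $\delta$ if $\chi_A\ne0$.

For $(\alpha,\alpha)=2$ put $s_\alpha(\beta)\coloneqq\beta-(\alpha,\beta)\alpha$. By Serre duality, every full exceptional collection satisfies
\begin{equation}\label{eq:coxeter}
s_{E_1}\cdots s_{E_\mu}=-\otimes\O(\vec\omega)\quad\text{on }K.
\end{equation}

Put $\widehat\EE_A\coloneqq\FEC(\D^b(\PP^1_A))/\ZZ^\mu$, so that $\EE_A=\widehat\EE_A/\langle-\otimes\O(\vec c)\rangle$. Since coherent sheaves form a hereditary category, $\widehat\EE_A$ is the set of full exceptional collections of sheaves.

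\begin{prop}[\cite{M1,M2}]\label{prop:meltzer}
The group $\Br_\mu$ acts transitively on $\widehat\EE_A$. An exceptional sheaf is determined by its class in $K$.\qed
\end{prop}

Thus $\widehat\EE_A$ is a single orbit in $(K/\pm1)^\mu$, where $b_k$ acts by
\begin{equation}\label{eq:hurwitz}
(\alpha_k,\alpha_{k+1})\mapsto(\alpha_{k+1},s_{\alpha_{k+1}}\alpha_k).
\end{equation}
Let $\widehat\C_A$ and $\C_A$ be the connected coverings of $\Conf$ defined by $\widehat\EE_A$ and $\EE_A$.

If $\chi_A\ne0$, a spherical sheaf has rank zero, because it is fixed by $-\otimes\O(\vec\omega)$. It is then the structure sheaf of an ordinary point. So $\EE_A$ is the quotient by all spherical twists, as in \cite{OST}. If $\chi_A=0$ there are further spherical twists, and we do not divide by them.

\subsection{Frobenius manifold for an orbifold projective line}
The orbifold cohomology $H$ has a basis $\one,P,\phi_{ij}$ ($1\le j<a_i$). The non-zero pairings are $\eta(\one,P)=1$ and $\eta(\phi_{ij},\phi_{i,a_i-j})=1/a_i$. Write
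\[
t=t_0\one+t_PP+\sum_it_i,\qquad t_i=\sum_jt_{ij}\phi_{ij},\qquad q=e^{t_P}.
\]
Put $d_{ij}\coloneqq1-j/a_i$, and define an operator $D$ by $D\one=\one$, $DP=0$ and $D\phi_{ij}=d_{ij}\phi_{ij}$. The Euler field is $E=Dt+\chi_AP$, and $W=D-\frac12$.

\begin{prop}[{\cite{R}, see also \cite[Section 3.1]{K}}]\label{prop:rossi}
There are polynomials $F^a$ and $B^a_m$, depending only on $a$ and $m$ and with $B^a_m=0$ for $m>a$, such that the genus zero potential of $\PP^1_A$ is
\[
\frac{t_0^2t_P}2+\sum_i\Big(\frac{t_0}2\eta(t_i,t_i)+F^{a_i}(t_i)\Big)+\sum_{n\ge1}q^n\sum_{\nu^1,\dots,\nu^r\vdash n}\Hur(\nu^1,\dots,\nu^r)\prod_i\prod_{m\in\nu^i}B^{a_i}_m(t_i).
\]
Here $\Hur$ counts connected genus zero covers of $\PP^1$ of degree $n$, branched only over $r$ given points with the given profiles. The coefficient of $q^n$ is homogeneous of degree $2-n\chi_A$, where $t_{ij}$ has degree $d_{ij}$.\qed
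\end{prop}

Such a cover is determined by the preimage of a star joining a base point to the $r$ points. This preimage is a planar map with $rn$ edges in $r$ colours. By \cite{T}, the number of these maps grows at most exponentially in $n$. Each product above has at most $rn$ factors, so the series converges in a neighbourhood of $\{q=0\}$.

If $\chi_A>0$, the series is a finite sum. If $\chi_A=0$, it involves finitely many monomials in the $t_{ij}$. Their coefficients are quasi-modular forms \cite{SZ}, so the series converges for $|q|<1$.

\begin{defn}
Consider the \'etal\'e space of germs of holomorphic $\Hom(H\otimes H,H)$-valued functions on $H/2\pi\ii\ZZ P\cong\CC^{\mu-1}\times\CC^*$. Let $M_A$ be its connected component containing the germs of the quantum product for small $q$. Let $\widehat M_A$ be the corresponding component over $H$, and let $t\colon\widehat M_A\to H$ be the projection.
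\end{defn}

Both are Frobenius manifolds by the identity theorem. The map $\widehat M_A\to M_A$ is the quotient by $t\mapsto t+2\pi\ii P$. We write $\widehat M_A^\circ$ and $M_A^\circ$ for the preimages of $\Conf$ under $LL$. They are connected, being complements of analytic subsets.

\section{The fibres of the Lyashko--Looijenga map}

\begin{thm}\label{thm:embedding}
For every $A$, the vanishing vectors of Section \ref{sec:periods} define an open embedding $\Phi\colon M_A^\circ\to\C_A$ over $\Conf$. The set $Z_A\coloneqq\C_A\setminus\Phi(M_A^\circ)$ is empty or a closed analytic hypersurface.
\end{thm}

Thus a distinguished system for $u\in\Conf$ gives an injection $LL^{-1}(u)\to\EE_A$, and a change of the system acts by mutations. We call the fibre \emph{complete} if this injection is bijective. The incomplete fibres lie over the image of $Z_A$, which has measure zero because $\EE_A$ is countable.

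For $u\in\Conf$ and $0<\rho\le\frac13\min_{j\ne k}|u_j-u_k|$, let $B(u,\rho)\subset\Conf$ be the Euclidean ball in the coordinates $u_1,\dots,u_\mu$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $\chi_A\ge0$, then $Z_A=\emptyset$. Hence $LL\colon M_A^\circ\to\Conf$ is a covering with fibre $\EE_A$. Its degree is given by \eqref{eq:OST} if $\chi_A>0$, and is infinite if $\chi_A=0$.
\item If $\chi_A<0$, then $\EE_A$ is infinite. For each $u\in\Conf$ there is a constant $C$ such that, for all $\rho$ as above, $LL$ has at most $\exp(C/\rho)$ holomorphic sections over $B(u,\rho)$. In particular, all but finitely many sheets of $\C_A$ over $B(u,\rho)$ meet $Z_A$, and the points with incomplete fibre are dense in $\Conf$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:pi1}
The image of $LL_*\colon\pi_1(M_A^\circ)\to\Br_\mu$ is the stabilizer of an element of $\EE_A$. The map is injective if and only if $\chi_A\ge0$.
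\end{cor}

The estimate behind Theorem \ref{thm:main}\,(2) does not involve $\PP^1_A$.

\begin{thm}\label{thm:landau}
Let $\Sigma$ be a compact subset of $\{u\in\CC^\mu\mid u_j\ne u_k\text{ for }j\ne k\}$, and let $\kappa>0$. There is a constant $C$ with the following property. Suppose that a ball in $\Sigma$, with centre $u$ and radius $\rho$, carries a semisimple Frobenius structure with canonical coordinates $u_1,\dots,u_\mu$. Suppose also that the eigenvalues of $W$ have modulus at most $\kappa$. Then $|h_{jk}(u)|\le C/\rho$ for all $j,k$.
\end{thm}

Theorems \ref{thm:embedding}, \ref{thm:landau} and \ref{thm:main} are proved in Sections \ref{sec:embedding}, \ref{sec:landau} and \ref{sec:main} respectively.

\section{Proof of Theorem \ref{thm:embedding}}\label{sec:embedding}

\subsection{Periods and vanishing vectors}\label{sec:periods}
On $\widehat M_A\times\CC$ consider the system
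\begin{equation}\label{eq:system}
(\lambda-U)\p_\lambda I=DI,\qquad \p_vI=-v\star\p_\lambda I\quad(v\in H)
\end{equation}
for an $H$-valued function $I$. It is integrable by \eqref{eq:flat}. For $\alpha\in K_\CC$ and $\lambda>0$ put
\[
I^\infty_\alpha\coloneqq\rk(\alpha)(\lambda\one+\chi_A\log\lambda\,P)+2\pi\ii\deg(\alpha)P+\sum_{i,j}\ch_{ij}(\alpha)\frac{\lambda^{d_{ij}}}{d_{ij}}\phi_{ij}.
\]

\begin{lem}\label{lem:periods}
There is a unique solution $I_\alpha$ of \eqref{eq:system} with $I_\alpha=I_\alpha^\infty-\rk(\alpha)t+o(1)$ as $\lambda\to+\infty$. These solutions have the following properties.
\begin{enumerate}
\item As maps $K_\CC\to H$ we have $I=GI^\infty$, where $G$ is holomorphic at $\lambda=\infty$, $G(\infty)=\mathrm{id}$ and $G\one=\one-t/\lambda+O(\lambda^{-2})$.
\item Continuation along a large counterclockwise circle takes $I_\alpha$ to $I_{\alpha\otimes\O(-\vec\omega)}$. Moreover $I_\alpha(t-2\pi\ii P)=I_{\alpha\otimes\O(\vec c)}(t)$.
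\item $\eta(DI_\alpha,\p_\lambda I_\beta)=(\alpha,\beta)$.
\end{enumerate}
\end{lem}
\begin{proof}
The first equation of \eqref{eq:system} has a regular singularity at infinity, and the eigenvalues of $D$ lie in $[0,1]$. The Frobenius method gives the basis of solutions
\[
P,\qquad J_{ij}=\lambda^{d_{ij}}\big(\phi_{ij}/d_{ij}+O(\lambda^{-1})\big),\qquad J_0=\lambda\one+\chi_A\log\lambda\,P-t+O(\lambda^{-1}),
\]
where the error terms are convergent series in $\lambda^{-1}$. For $J_0$ we used $U\one=Dt+\chi_AP$. No non-zero combination of these solutions tends to $0$, which gives uniqueness. Put
\[
I_\alpha\coloneqq\rk(\alpha)J_0+2\pi\ii\deg(\alpha)P+\sum\ch_{ij}(\alpha)J_{ij}.
\]
By integrability, $\p_vI_\alpha+v\star\p_\lambda I_\alpha$ solves the first equation. It tends to $0$, so it vanishes.

Assertions (1) and (2) are read off from these expansions. In (3), the left-hand side equals $\eta((\lambda-U)\p_\lambda I_\alpha,\p_\lambda I_\beta)$. It is independent of $\lambda$, because $U$ is symmetric and $D-\frac12$ is skew-symmetric. Its limit at infinity is \eqref{eq:form}.
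\end{proof}

Fix a point of $\widehat M_A^\circ$, and let $\pi_k$ be the projection onto $\CC\p_k$. The first equation of \eqref{eq:system} has residue $\pi_kD$ at $u_k$, of rank one and trace $\frac12$. So the local monodromy fixes a hyperplane of solutions, which are holomorphic at $u_k$, and negates a solution $(\lambda-u_k)^{1/2}(\p_k+O(\lambda-u_k))$. On the latter, the pairing in Lemma \ref{lem:periods}\,(3) takes the value $\eta_k/4\ne0$.

Hence a path $\gamma$ from $u_k$ to $+\infty$ determines a \emph{vanishing vector} $\pm\alpha\in K_\CC$ with $(\alpha,\alpha)=2$. The period $I_\alpha$ tends to $0$ along $\gamma$ at $u_k$, and the loop of $\gamma$ takes $I_\beta$ to $I_{s_\alpha\beta}$. Vanishing vectors are constant under deformations of the point and the path. For a distinguished system they transform by \eqref{eq:hurwitz}, and Lemma \ref{lem:periods}\,(2) gives
\begin{equation}\label{eq:product}
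s_{\alpha_1}\cdots s_{\alpha_\mu}=-\otimes\O(\vec\omega).
\end{equation}

\subsection{Periods at $q=0$}
Put $p_\alpha\coloneqq\eta(I_\alpha,\one)$, so that $\p_vp_\alpha=-\eta(\p_\lambda I_\alpha,v)$. The solution $\bar I_\alpha\coloneqq I_\alpha+\rk(\alpha)t_PP$ of the first equation depends on $t_P$ only through $q$, and is holomorphic at $q=0$. The same is true of $\bar p_\alpha\coloneqq p_\alpha+\rk(\alpha)t_P$.

We recall the mirror theorem for $A=(a)$ from \cite[Theorem 1.1 and Section 3]{MT}, dropping the index $i$. The Frobenius manifold is the space of Laurent polynomials
\[
\tilde f=f+t_0+q/x,\qquad f=x^a+\xi_{a-1}x^{a-1}+\dots+\xi_1x,
\]
with the Jacobian product and the residue pairing for $dx/x$. The eigenvalues of $U$ are the critical values of $\tilde f$. Let $x_+\sim\lambda^{1/a}$ and $x_-\sim q/\lambda$ be roots of $\tilde f=\lambda$. The flat coordinates are defined by
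\begin{equation}\label{eq:flatcoord}
a\log x_+=\log\lambda-\sum_{j=1}^{a-1}t_j\lambda^{j/a-1}+O(\lambda^{-1}),
\end{equation}
and $(t_j)\mapsto(\xi_j)$ is a polynomial automorphism. By \cite[Lemma 3.1]{MT} and homogeneity, the formula $\eta(I,v)=\int_{x_-}^{x_+}\p_v\tilde f\,dx/x$ defines a solution of \eqref{eq:system}. Computing $\eta(P\star P,P)$ as a residue gives $B_1^a=\xi_1$.

For general $A$, let $f_i$ be the polynomial of degree $a_i$ attached to $t_i$ in this way. Let $\ell_{i,k}(\lambda)$ be the logarithm of a root of $f_i(x)=\lambda$, normalized by $\ell_{i,k}=(\log\lambda+2\pi\ii k)/a_i+o(1)$ as $\lambda\to+\infty$.

\begin{lem}\label{lem:zero}
On $\{q=t_0=0\}$, the eigenvalues of $U$ are $0,0$ and the critical values of $f_1,\dots,f_r$. On this locus,
\[
\bar p_{\O}=(2-r)\log\lambda+\sum_i\ell_{i,0},\qquad p_{S_{i,k-1}}=\ell_{i,k}-\ell_{i,k-1}.
\]
\end{lem}
\begin{proof}
First let $A=(a)$. The first step of the Frobenius recursion gives
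\[
\eta(J_j,\one)=-a^{-1}t_{a-j}\lambda^{-j/a}+O(\lambda^{-1}).
\]
The solution defined by the integral above is $I_\alpha$ for some constant $\alpha$, and $p_\alpha=\log x_+-\log x_-$. Comparison with \eqref{eq:flatcoord} gives $\rk\alpha=1$, $\deg\alpha=0$ and $\ch_j\alpha=1$, that is, $\alpha=[\O]$. Letting $q\to0$, we obtain the statement on eigenvalues and $\bar p_\O=\log\lambda+\ell_0$.

In general, let $H_i$ be the span of the $\phi_{ij}$. By Proposition \ref{prop:rossi}, on our locus we have $UP=0$ and $U\one=\chi_AP+\sum Dt_i$. Moreover $U$ preserves $H_i\oplus\CC P$, and its restriction depends only on $(a_i,t_i)$. This gives the eigenvalues. It also shows that $J_{ij}$ depends only on $(a_i,t_i)$, and that
\[
J_0+t_PP=\lambda\one+\chi_A\log\lambda\,P+\sum_iR_i.
\]
Here $R_i=-t_i+O(\lambda^{-1})$ is the series with values in $H_i\oplus\CC P$ solving $(\lambda-U)\p_\lambda R_i=D(R_i+t_i)$.

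Thus $\bar p_\O-\chi_A\log\lambda$ is a sum of terms depending only on $(a_i,t_i)$. By the first case, the $i$-th term is $\ell_{i,0}-a_i^{-1}\log\lambda$. Replacing $\O$ by $\O(k\vec x_i)$ adds $2\pi\ii k/a_i$ and continues the $i$-th term $k$ times around infinity. This replaces $\ell_{i,0}$ by $\ell_{i,k}$.
\end{proof}

\subsection{Vanishing vectors for small $q$}

\begin{prop}\label{prop:base}
At some point of $\widehat M_A^\circ$ with $q$ small, there is a distinguished system whose vanishing vectors are the classes of a collection \eqref{eq:standard}.
\end{prop}
\begin{proof}
Take $t_0=0$ and $f_i=x^{a_i}+e^{\ii\epsilon_i}x$, with $\epsilon_i$ real and small. The critical values of $f_i$ are non-zero and have arguments
\[
\theta_{ik}=\frac{(2k-1)\pi+a_i\epsilon_i}{a_i-1}\in(0,2\pi),\qquad 1\le k<a_i.
\]
Choose the $\epsilon_i$ so that all $\theta_{ik}$ are distinct. The coefficient of $q$ in the potential is $\xi\coloneqq e^{\ii\sum\epsilon_i}$. Fix a closed disc $\Delta=\{|\lambda|\le\varrho\}$ containing no critical value.

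\smallskip
\emph{Step 1: the eigenvalues outside $\Delta$.}
Let $\gamma_{ik}$ come from $+\infty$, turn counterclockwise along a large circle to the argument $\theta_{ik}$, and then run radially to the critical value. We claim that $\ell_{i,k}$ and $\ell_{i,k-1}$ have the same limit at its end. By continuity it suffices to check this for $\epsilon_i=0$.

Write $a=a_i$, $\theta=\theta_{ik}$ and $x=e^{\ii\theta}z$, so that $f_i=e^{\ii\theta}(z-z^a)$. Consider the two arcs
\[
\arg z=\pm\varphi,\qquad |z|^{a-1}=\frac{\sin\varphi}{\sin a\varphi},\qquad 0<\varphi<\frac\pi a.
\]
They start at the positive critical point, and $z-z^a$ increases along them through real values to $+\infty$. At infinity we have $\arg x=\theta\pm\pi/a$. These two numbers are $(\theta+2\pi k)/a$ and $(\theta+2\pi(k-1))/a$, which proves the claim.

Put $\alpha=[S_{i,k-1}]$. By Lemma \ref{lem:zero}, at $q=0$ the loop of $\gamma_{ik}$ negates $p_\alpha$, and it does so for all nearby values of the $t_{lj}$. It therefore negates $\p_\lambda I_\alpha=-\operatorname{grad}p_\alpha$, whose pairing with $P$ vanishes at $q=0$. It also negates $DI_\alpha=(\lambda-U)\p_\lambda I_\alpha$. Since $DI_\alpha$ and $p_\alpha$ determine $I_\alpha$, it negates $I_\alpha$.

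For $\operatorname{Re}t_P\ll0$, the same loop takes $I_\alpha$ to $I_\beta=\bar I_\beta-\rk(\beta)t_PP$ with $\beta$ independent of $t_P$. Letting $q\to0$ gives $\rk\beta=0$, and then $\beta=-\alpha$. So $[S_{i,k-1}]$ is the vanishing vector of $\gamma_{ik}$.

\smallskip
\emph{Step 2: the two eigenvalues in $\Delta$.}
The spectral decomposition of $U$ splits the algebra as $H'\times H''$, holomorphically in $q$. Here $H'$ has dimension two and belongs to the eigenvalues in $\Delta$. Let $\one'$ and $P'$ be the components of $\one$ and $P$ in $H'$. Since $UP=0$ at $q=0$, we have $P-P'=O(q)$. Hence
\[
\eta(\one',P')=1+O(q),\qquad\eta(P',P')=O(q^2),\qquad\eta(P'\star P',P')=\xi q+O(q^2).
\]
As $P'\star P'=O(q)$, it follows that $P'\star P'=(\xi q+O(q^2))\one'+O(q)P'$. So $H'$ is semisimple for small $q\ne0$, and $P\star$ has eigenvalues $\pm\sqrt{\xi q}+O(q)$ on it. These are the $t_P$-derivatives of the two eigenvalues $u_\pm$ of $U$ in $\Delta$, which tend to $0$. Therefore
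\begin{equation}\label{eq:small}
u_\pm=\pm2\sqrt\xi\,e^{t_P/2}+O(q),\qquad u_-(t_P)=u_+(t_P-2\pi\ii),
\end{equation}
where $\sqrt\xi$ is close to $1$. In particular, our points lie in $\widehat M_A^\circ$ for $\operatorname{Re}t_P\ll0$.

\smallskip
\emph{Step 3: their vanishing vectors.}
Let $\gamma(t_P)$ run along the real axis from $+\infty$ to $\varrho$, then along $\p\Delta$ through the angle $\arg u_+\approx\operatorname{Im}t_P/2$, and then radially to $u_+$. Its vanishing vector $\alpha$ does not depend on $t_P$. By Lemma \ref{lem:periods}\,(2), the path $\gamma(t_P-2\pi\ii)$ to $u_-$ has vanishing vector $\alpha+\rk(\alpha)\delta$ at the point $t_P$.

Take $\operatorname{Im}t_P=\pi$. List the $\gamma_{ik}$ in order of decreasing $\theta_{ik}$, followed by $\gamma(t_P)$ and $\gamma(t_P-2\pi\ii)$. After a small isotopy they form a distinguished system. Comparing \eqref{eq:product} with \eqref{eq:coxeter} for the collection \eqref{eq:standard}, we get
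\[
s_\alpha s_{\alpha+\rk(\alpha)\delta}=s_{[\O]}s_{[\O]+\delta}.
\]
Since $s_\alpha s_{\alpha+n\delta}(\beta)=\beta-n(\alpha,\beta)\delta$, the vector $\rk(\alpha)\alpha-[\O]$ lies in the radical. Taking norms gives $\rk(\alpha)^2=1$. Choose the sign of $\alpha$ so that $\rk\alpha=1$. Then $\alpha=[\O]+\sigma\delta$ for some $\sigma\in\CC$.

\smallskip
\emph{Step 4: $\sigma$ is an integer.}
We have $p_\delta=2\pi\ii$. The loops around $u_+$ and $u_-$ therefore take $p_\alpha$ to $-p_\alpha$ and $-p_\alpha-4\pi\ii$. So $\psi\coloneqq\cosh(p_\alpha/2)$ is single-valued and bounded on $\Delta\setminus\{u_\pm\}$. It extends holomorphically to $\Delta$, with $\psi(u_\pm)=\pm1$.

On $\p\Delta$ we have $p_\alpha=\bar p_\O-t_P+2\pi\ii\sigma$. As $\operatorname{Re}t_P\to-\infty$, it follows that
\[
2e^{t_P/2}\psi\longrightarrow e^{\pi\ii\sigma}g,\qquad g\coloneqq e^{\bar p_\O/2}\big|_{q=0},
\]
uniformly on $\p\Delta$. By the maximum principle, $g$ extends holomorphically and the convergence is uniform on $\Delta$. Continued along the positive real axis, $e^{\ell_{i,0}}$ becomes the root of $f_i=\lambda$ that vanishes at $\lambda=0$. Lemma \ref{lem:zero} then gives $g^2=\xi^{-1}\lambda^2(1+O(\lambda))$. Taking the difference quotient at $u_\pm$ and using \eqref{eq:small}, we obtain
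\[
e^{\pi\ii\sigma}g'(0)=\lim\frac{4e^{t_P/2}}{u_+-u_-}=\frac1{\sqrt\xi}.
\]
Squaring gives $e^{2\pi\ii\sigma}=1$. The last two vanishing vectors are thus $[\O(\sigma\vec c)]$ and $[\O((\sigma+1)\vec c)]$.
\end{proof}

\subsection{The Riemann--Hilbert problem}\label{sec:RH}
Since $\widehat M_A^\circ$ is connected, Proposition \ref{prop:base} and \eqref{eq:hurwitz} show that the vanishing vectors of every distinguished system, at every point, form an element of $\widehat\EE_A$. We obtain a locally biholomorphic map $\widehat\Phi\colon\widehat M_A^\circ\to\widehat\C_A$ over $\Conf$.

Let $y\in\widehat\C_A$ lie over $u$, and let $(E_1,\dots,E_\mu)$ be its value on a distinguished system. Define a vector bundle $\V_y$ of rank $\mu$ on $\PP^1$ as follows. Its sections are the multivalued holomorphic $K_\CC^*$-valued functions $v$ of $\lambda\notin u$ such that:
\begin{itemize}
\item continuation along $g_k$ takes $v$ to $v\circ s_{E_k}$;
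\item $v$ is bounded near each $u_k$;
\item near infinity $v=wI^\infty$, where $w$ is $H^*$-valued and holomorphic at $\infty$.
\end{itemize}
The last condition is compatible with the first by \eqref{eq:coxeter}. The bundles $\V_y$ do not depend on the chosen system, and they form a holomorphic family over $\widehat\C_A$.

If $\V_y$ is trivial, it has a unique frame $Y=GI^\infty$ with $G(\infty)=\mathrm{id}$. In this case put
\[
\tau(y)\coloneqq-\lim_{\lambda\to\infty}\lambda\,(G\one-\one)\in H.
\]
At a point $y=\widehat\Phi(m)$, the components of $I$ form such a frame. This follows from Lemma \ref{lem:periods}\,(1) and the local exponents $0,\dots,0,\frac12$ at each $u_k$. Hence $\V_y$ is trivial there, and $\tau\circ\widehat\Phi=t$.

We now apply Malgrange's theorem (\cite{Mal}, see also \cite[Chapter I]{S}). For a family of bundles on $\PP^1$ over a connected manifold with at least one trivial member, it says that the non-trivial locus $\Theta$ is empty or a hypersurface. It also says that the normalized frame is holomorphic off $\Theta$ and meromorphic along $\Theta$. Put
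\[
\Omega\coloneqq\{y\in\widehat\C_A\setminus\Theta\mid d\tau\text{ is invertible at }y\}.
\]
This set contains the image of $\widehat\Phi$. Its complement is the union of $\Theta$ and the zero divisor of the meromorphic Jacobian of $\tau$. In particular $\Omega$ is connected.

For $y\in\Omega$, let $\Psi(y)$ be the germ at $\tau(y)$ of the product on $H$ whose primitive idempotents are the vectors $\p\tau/\p u_k$. This is a continuous map to the \'etal\'e space over $H$, and $\Psi\circ\widehat\Phi=\mathrm{id}$. Hence $\widehat\Phi$ is injective, and $\Psi(\Omega)\subset\widehat M_A$ by connectedness. The map $LL\circ\Psi$ agrees with the projection to $\Conf$ on the image of $\widehat\Phi$, and so on all of $\Omega$. Thus $\Psi(\Omega)\subset\widehat M_A^\circ$, and $\widehat\Phi\circ\Psi=\mathrm{id}$ by the identity theorem.

So $\widehat\Phi$ is an isomorphism onto $\Omega$. By Lemma \ref{lem:periods}\,(2), it intertwines $t\mapsto t+2\pi\ii P$ with $-\otimes\O(\vec c)$. The latter acts freely on $\widehat\EE_A$, since every full collection has a member of positive rank. Passing to the quotients proves Theorem \ref{thm:embedding}.\qed

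\section{Proof of Theorem \ref{thm:landau}}\label{sec:landau}

Write $|h|\coloneqq\max_{j,k}|h_{jk}|$. Suppose that the theorem fails. Then there are Frobenius structures on balls $B(u^{(n)},\rho_n)\subset\Sigma$ with $\rho_n|h^{(n)}(u^{(n)})|\to\infty$.

\subsection{Rescaling}
Let $m_n$ be the maximum of
\[
\big(\rho_n/2-|z-u^{(n)}|\big)\,|h^{(n)}(z)|
\]
on the closed ball of radius $\rho_n/2$. Suppose it is attained at $z^{(n)}$, and put $R_n\coloneqq|h^{(n)}(z^{(n)})|$. Then $m_n\to\infty$. Also $R_n\to\infty$, because the $\rho_n$ are bounded. The functions
\[
\tilde h^{(n)}(w)\coloneqq R_n^{-1}h^{(n)}(z^{(n)}+w/R_n)
\]
satisfy $|\tilde h^{(n)}(0)|=1$, and $|\tilde h^{(n)}|\le2$ for $|w|\le m_n/2$. By the theorems of Montel and Liouville, a subsequence converges locally uniformly on $\CC^\mu$ to a constant matrix $c\ne0$. We may also assume that $z^{(n)}\to z\in\Sigma$.

Put $N_{jk}\coloneqq(z_j-z_k)c_{jk}$. By \eqref{eq:W}, $N$ is the limit of $R_n^{-1}W(z^{(n)})$. The eigenvalues of $W$ are bounded, and $\one=\sum\p_k$ is an eigenvector. Hence
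\begin{equation}\label{eq:nilpotent}
N\text{ is nilpotent},\qquad\sum_kN_{jk}=0.
\end{equation}
Equations \eqref{eq:egoroff} and \eqref{eq:darboux} give $\sum_kc_{jk}=0$ and
\begin{equation}\label{eq:limit}
c_{jk}c_{jl}=c_{jk}c_{kl}+c_{jl}c_{lk}\qquad(j,k,l\text{ distinct}).
\end{equation}

\subsection{The limit does not exist}
Draw an arrow $j\to k$ whenever $j\ne k$ and $c_{jk}\ne0$. There is at least one arrow, since $c\ne0$ and its row sums vanish. For an arrow $j\to k$, equation \eqref{eq:egoroff} gives
\begin{equation}\label{eq:ratio}
\frac{\eta^{(n)}_j}{\eta^{(n)}_k}\big(z^{(n)}+w/R_n\big)=\frac{\tilde h^{(n)}_{kj}(w)}{\tilde h^{(n)}_{jk}(w)}\longrightarrow\frac{c_{kj}}{c_{jk}}
\end{equation}
locally uniformly in $w$. This has two consequences.
\begin{enumerate}
\item[(a)] Every arrow in a directed cycle is reversible, that is, the opposite arrow is also present. Indeed, the product of the left-hand sides of \eqref{eq:ratio} around the cycle is $1$.
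\item[(b)] If $j\leftrightarrow k$, then the $j$-th and $k$-th rows of $c$ coincide. Indeed, the limit in \eqref{eq:ratio} is then a non-zero constant, so the logarithmic derivatives $2(\tilde h^{(n)}_{jl}-\tilde h^{(n)}_{kl})$ tend to $0$ for all $l$.
\end{enumerate}

Suppose that $j\leftrightarrow k\leftrightarrow l$ with $j\ne l$. By (b) the three rows coincide, so $c_{lk}=c_{jk}\ne0$ and $c_{jl}=c_{kl}\ne0$. Then \eqref{eq:limit} reads $c_{jk}c_{jl}=2c_{jk}c_{jl}$, which is absurd. By (a), every strongly connected component of the graph therefore has at most two vertices.

The matrix $N$ is block triangular with respect to these components. A component $\{j,k\}$ would give a diagonal block of determinant $-N_{jk}N_{kj}\ne0$, contrary to \eqref{eq:nilpotent}. Hence the graph has no directed cycle.

Choose a vertex $j$ which is not a sink and all of whose arrows end at sinks. Since $N_{jj}=0$ and $\sum_kN_{jk}=0$, there are two distinct arrows $j\to k$ and $j\to l$. As $k$ and $l$ are sinks, $c_{kl}=c_{lk}=0$. Now \eqref{eq:limit} gives $c_{jk}c_{jl}=0$, a contradiction.\qed

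\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The number of full exceptional collections}

\begin{lem}\label{lem:gram}
If $\chi_A\ne0$, the number of elements of $\EE_A$ with a given Gram matrix $(\langle E_j,E_k\rangle)$ is bounded by a constant depending only on $A$.
\end{lem}
\begin{proof}
Two collections of sheaves with the same Gram matrix differ by an isometry of $(K,\langle-,-\rangle)$. By Proposition \ref{prop:meltzer}, it suffices to show that $-\otimes\O(\vec c)$ generates a subgroup of finite index in the isometry group.

An isometry $g$ preserves the radical $\ZZ\delta$ of \eqref{eq:form}, and hence preserves the rank up to sign. So it acts on the positive definite lattice $(\ker\rk)/\ZZ\delta$. Passing to a subgroup of finite index, we may assume that $g$ fixes $\delta$ and acts trivially on this lattice. Then $g[\O]-[\O]$ has rank zero and is orthogonal to $\ker\rk$ for \eqref{eq:form}, so it lies in $\ZZ\delta$. After a twist we have $g[\O]=[\O]$. For $\alpha$ of rank zero, $g\alpha=\alpha+n\delta$ with $n=\langle\O,g\alpha\rangle-\langle\O,\alpha\rangle=0$. Thus $g=\mathrm{id}$.
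\end{proof}

\begin{prop}\label{prop:count}
The set $\EE_A$ is finite if and only if $\chi_A>0$. In that case $\chi_A|\EE_A|=\mu!\prod_ia_i^{a_i}/a_i!$.
\end{prop}
\begin{proof}
If $\chi_A>0$, semidefiniteness gives $|\langle E_j,E_k\rangle|\le2$, so $\EE_A$ is finite by Lemma \ref{lem:gram}. Conversely, assume that $\EE_A$ is finite. We prove the formula, which forces $\chi_A>0$.

For $\E\in\widehat\EE_A$, let $\slope\E$ be the degree of $\bigoplus E_k$ divided by its rank. The transfer
\[
\varphi(b)\coloneqq\sum_{[\E]\in\EE_A}\big(\slope(b\E)-\slope\E\big)
\]
is a well-defined homomorphism $\Br_\mu\to\QQ$. It takes the same value on all the generators, since they are conjugate. By Serre duality, $b_{\mu-1}\cdots b_1$ sends $\E$ to $(E_2,\dots,E_\mu,E_1(-\vec\omega))$. Its $\mu$-th power is therefore $-\otimes\O(-\vec\omega)$, and we get
\[
\chi_A|\EE_A|=\mu(\mu-1)\,\varphi(b_{\mu-1}).
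\]

A cycle of $b_{\mu-1}$ on $\EE_A$ of length $k$ contributes to $\varphi(b_{\mu-1})$ the integer $n$ defined by $b_{\mu-1}^k\E=\E(n\vec c)$. Suppose that $n\ne0$. Then $E_1,\dots,E_{\mu-2}$ are fixed by $-\otimes\O(n\vec c)$, so they have rank zero. Hence $\delta=x[E_{\mu-1}]+x'[E_\mu]$ with coprime integers $x,x'$. The equation $\langle\delta,\delta\rangle=0$ forces $|x|=|x'|=1$. The last two ranks are thus equal and coprime, so both sheaves are line bundles. From $\langle E_\mu,E_{\mu-1}\rangle=0$ we get $[E_\mu]=[E_{\mu-1}]+\delta$. So $\E$ ends with a pair $(L,L(\vec c))$.

Conversely, if $\E$ ends with such a pair, its other members have rank zero. Then $b_{\mu-1}\E=\E(\vec c)$, so $[\E]$ is a fixed point and contributes $1$. There are $\prod a_i$ line bundles $L$ up to twist. For each of them, the other members form a full exceptional collection of $\prod_i\D^b(A_{a_i-1})$. Type $A_{a-1}$ has $a^{a-2}$ such collections up to shifts \cite{L,ONSFR}. Therefore
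\[
\varphi(b_{\mu-1})=(\mu-2)!\prod_i\frac{a_i\cdot a_i^{a_i-2}}{(a_i-1)!}=(\mu-2)!\prod_i\frac{a_i^{a_i}}{a_i!}.\qedhere
\]
\end{proof}

\subsection{Case of $\chi_A\ge0$}
We keep the notation of Section \ref{sec:RH}.

\begin{lem}\label{lem:vanishing}
Let $\chi_A\ge0$, and let $v$ be a section of $\V_y$ over $\CC$. Suppose that $v$ has a limit as $\lambda\to\infty$ with $0\le\arg\lambda\le2\pi$, and that this limit is real on $K$. Then $v=0$.
\end{lem}
\begin{proof}
For $\beta\in K_\RR$ in the radical, $v(\beta)$ is single-valued and bounded, so it is a real constant. Hence $\operatorname{Im}v$ is a harmonic function with values in the dual of $K_\RR$ modulo the radical. This space is Euclidean, and the monodromy acts on it orthogonally. So $|\operatorname{Im}v|^2$ is a bounded subharmonic function on $\CC\setminus u$, and it is constant. Its Laplacian is $2|\nabla\operatorname{Im}v|^2$, so $v$ is constant. Then $v\circ s_{E_k}=v$, which gives $v([E_k])=0$ for all $k$.
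\end{proof}

All the bundles $\V_y$ have degree zero, since $\widehat\C_A$ is connected and some of them are trivial. If $\V_y$ were non-trivial, it would have a non-zero section $v=wI^\infty$ with $w(\infty)=0$. This section tends to a multiple of $\rk$ at infinity. After scaling $v$ we may take the multiple to be real, contrary to Lemma \ref{lem:vanishing}. Thus $\Theta=\emptyset$, and $\tau$ is holomorphic on $\widehat\C_A$.

Next we show that $\tau$ takes values in a domain where the Gromov--Witten potential converges. For $\chi_A>0$ there is nothing to prove. For $\chi_A=0$, put $\tau_P\coloneqq\eta(\tau,\one)$. The section $v=-\ii\,\eta(Y,\one)$ has the limit $2\pi\deg+\ii\tau_P\rk$ at infinity. This limit is non-zero, so it is not real by Lemma \ref{lem:vanishing}. Hence $\operatorname{Re}\tau_P$ never vanishes. It is negative at the point of Proposition \ref{prop:base}, and so it is negative everywhere. This means $|q|<1$, as required.

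The composite $LL\circ\tau$, formed with the convergent potential, is therefore holomorphic on $\widehat\C_A$. It equals the projection to $\Conf$ near the point of Proposition \ref{prop:base}, and hence everywhere. So $d\tau$ is invertible everywhere, and $Z_A=\emptyset$. Together with Proposition \ref{prop:count}, this proves Theorem \ref{thm:main}\,(1).

\subsection{Case of $\chi_A<0$}
The set $\EE_A$ is infinite by Proposition \ref{prop:count}. Fix $u\in\Conf$ and a distinguished system for $u$. Represent $g_1,\dots,g_\mu$ by fixed compact loops with a common base point. The constants $C_1,C_2,\dots$ below depend only on $A$ and these choices.

A holomorphic section of $LL$ over $B(u,\rho)$ gives a Frobenius structure on this ball with canonical coordinates $u_1,\dots,u_\mu$. The eigenvalues of $W$ lie in $[-\frac12,\frac12]$. By Theorem \ref{thm:landau} and \eqref{eq:W}, the matrix of $D$ in the basis $\p_1,\dots,\p_\mu$ has norm at most $C_1/\rho$ at the centre. In this basis $U=\operatorname{diag}(u_1,\dots,u_\mu)$. Apply Gronwall's inequality to
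\[
\p_\lambda I=(\lambda-U)^{-1}DI.
\]
It shows that the monodromy along $g_jg_k$ has norm at most $\exp(C_2/\rho)$.

Let $(E_1,\dots,E_\mu)$ be the collection attached by $\Phi$ to the value of the section at $u$. For $j<k$, the trace of this monodromy is
\[
\operatorname{tr}(s_{E_j}s_{E_k})=\mu-4+\langle E_j,E_k\rangle^2.
\]
Hence
\[
|\langle E_j,E_k\rangle|\le\exp(C_3/\rho)\qquad\text{for all }j,k.
\]
At most $\exp(C_4/\rho)$ integer matrices satisfy this bound. A section is determined by its value at $u$, and $\Phi$ is injective. So Lemma \ref{lem:gram} bounds the number of sections by $\exp(C/\rho)$.

By Theorem \ref{thm:embedding}, every sheet of $\C_A$ over $B(u,\rho)$ that avoids $Z_A$ gives a section. Thus only finitely many of the infinitely many sheets avoid $Z_A$, and every ball contains a point with incomplete fibre. This proves Theorem \ref{thm:main}\,(2).\qed

\subsection{Proof of Corollary \ref{cor:pi1}}
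The group $\pi_1(\C_A)$ is the stabilizer. Since $Z_A$ is a proper analytic subset, the map $\pi_1(M_A^\circ)\to\pi_1(\C_A)$ is surjective. It is bijective if $\chi_A\ge0$.

If $\chi_A<0$, its kernel is $\pi_1(\widetilde{\Conf}\setminus\widetilde Z)$. Here $\widetilde{\Conf}$ is the universal cover, and $\widetilde Z\ne\emptyset$ is the preimage of $Z_A$. The space $\Conf$ is affine and aspherical, so $\widetilde{\Conf}$ is Stein and contractible. The hypersurface $\widetilde Z$ is therefore the divisor of a holomorphic function. This function has winding number $1$ along a small loop around a smooth point of $\widetilde Z$, so the kernel is non-trivial.\qed

\end{document}
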